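\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center} {\bf A Divided Difference Proof of the Rogers-Ramanujan Identities} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sum sides of the Rogers-Ramanujan identities, and of their analogs for odd moduli, arise from powers of a triangular matrix. A two line computation shows that this matrix is a table of divided differences. Its powers are therefore given by Lagrange's formula, which produces the required theta series. The resulting proof uses no $q$-series summation except Jacobi's triple product identity. A short further argument gives all of the Andrews-Gordon identities.
\end{abstract}

\section{Introduction}

Write $(q)_n=(1-q)\cdots(1-q^n)$. The Rogers-Ramanujan identities \cite{Ro}
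\[ \sum_{n\geq 0}\frac{q^{n^2}}{(q)_n}=\prod_{r\equiv \pm1 \ (\mathrm{mod}\ 5)}\frac{1}{1-q^r},
\qquad
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q)_n}=\prod_{r\equiv \pm2 \ (\mathrm{mod}\ 5)}\frac{1}{1-q^r} \]
are the case $k=2$ of the following theorem of Andrews, which is the analytic counterpart of a partition theorem of Gordon \cite{Go}. In all such products $r$ runs over positive integers.

\begin{theorem}[\cite{A1}] \label{AG}
For $k\geq 2$ and $1\leq i\leq k$, let
\[ S_i=\sum_{N_1\geq\cdots\geq N_{k-1}\geq 0}
\frac{q^{N_1^2+\cdots+N_{k-1}^2+N_i+\cdots+N_{k-1}}}
{(q)_{N_1-N_2}\cdots(q)_{N_{k-2}-N_{k-1}}(q)_{N_{k-1}}}. \]
Then
\[ S_i=\prod_{r\not\equiv 0,\pm i \ (\mathrm{mod}\ 2k+1)}\frac{1}{1-q^r}. \]
\end{theorem}

The main theorem of Fulman \cite{F} consists of the cases $i=1$ and $i=k$, written with $1/q$ in place of $q$ and with $n_j=N_j-N_{j+1}$ (where $N_k=0$). This note gives a simpler proof of these cases, and then extends it to every $i$.

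Fulman diagonalizes a Markov chain, quoting one lemma for the matrix of eigenvectors and another for its inverse. Chapman \cite{Ch} treats all $i$ probabilistically. The simplest earlier proof known to us is Bressoud's \cite{Br}, which was developed by Andrews \cite{A3} and Paule \cite{P} into the Bailey chain; see the survey \cite{W}. It rests on two terminating summations. A form of the $q$-Vandermonde sum passes from $k$ to $k+1$, and the $q$-binomial theorem starts the induction. The short proofs of Cigler \cite{Ci} and Rosengren \cite{Rs} concern the modulus 5. All of these proofs use the triple product identity, as ours does.

The proof below needs neither terminating summation, and it needs no eigenvectors or inverse matrix. One computes the ratios of neighboring entries of a matrix $T$ and subtracts them. The result is the recurrence of a table of divided differences, and a formula for $T^k$ follows for reasons that have nothing to do with $q$. In particular the alternating series does not have to be known in advance. Its coefficients are Lagrange's interpolation weights.

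The closest earlier work concerns the Askey-Wilson operator, whose iterates are divided differences at nodes of the kind used here. Ismail and Stanton \cite{ISt} obtain very-well-poised series from Lagrange interpolation. Ismail and Simeonov \cite{ISi} combine Cooper's formula \cite{Co} with the Leibniz rule for this operator to derive Watson's transformation, which has the Rogers-Ramanujan identities as limiting cases, and also a multisum identity. Thus the idea of comparing the Leibniz and Lagrange formulas is not ours. The finite identity at which we arrive is also the known one from the Bailey chain, and the link between such multisums and a difference operator of Toda type appears in \cite{FF}. What we add is the direct verification in Theorem \ref{table}, which removes the operator calculus and the extra parameters, and the argument of Section \ref{all}.

Section \ref{dd} proves the two classical facts about divided differences that are needed. Section \ref{matrix} applies them to the matrix $T$. Section \ref{RR} completes the proof for $i=1$ and $i=k$, and explains where Bailey's Lemma has gone. Section \ref{all} treats the other values of $i$.

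We work with formal Laurent series in $q$, and limits are taken coefficientwise. Both sides of Theorem \ref{AG} converge absolutely for $|q|<1$, so the formal identity implies the analytic one.

\section{Divided Differences} \label{dd}

Let $x_0,x_1,\ldots$ be distinct elements of a field. All matrices are lower triangular and indexed by $0,1,2,\ldots$, and sequences are multiplied termwise. To a sequence $f=(f_0,f_1,\ldots)$ attach the matrix $[f]$ with entries
\[ [f](n,s)=\sum_{m=s}^{n} f_m \prod_{\substack{s\leq l\leq n\\ l\neq m}}\frac{1}{x_l-x_m}. \]
Up to the sign $(-1)^{n-s}$, this is Lagrange's formula for the divided difference of $f$ at $x_s,\ldots,x_n$. The next theorem is classical. Its second part is the Leibniz rule in the matrix form of Opitz \cite{O}; see also \cite{dB}.

\begin{theorem} \label{leibniz}
\begin{enumerate}
\item $[f]$ is the only matrix $P$ with diagonal $f$ such that
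\begin{equation} \label{rec}
(x_n-x_s)P(n,s)=P(n-1,s)-P(n,s+1) \qquad (n>s).
\end{equation}
\item $[f][g]=[fg]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying the $m$th term of $[f](n,s)$ by $x_n-x_s=(x_n-x_m)-(x_s-x_m)$ gives (\ref{rec}). Uniqueness follows by induction on $n-s$.

Let $J$ have entries $J(n,n)=x_n$ and $J(n,n-1)=-1$, and zeros elsewhere. Then (\ref{rec}) says exactly that $JP=PJ$. So $[f][g]$ satisfies (\ref{rec}) because each factor does, and its diagonal is $fg$.
\end{proof}

\section{The Transition Matrix} \label{matrix}

Let $u$ be either $1$ or $q$. From now on put
\[ x_n=q^{-n}+uq^n, \qquad g_n=u^nq^{n^2}, \qquad
T(n,s)=q^{\binom{n+1}{2}-\binom{s+1}{2}}\,\frac{u^sq^{s^2}}{(q)_{n-s}} \quad (n\geq s). \]
The $x_n$ are distinct, since
\begin{equation} \label{factor}
x_l-x_m=q^{-l}(1-q^{l-m})(1-uq^{l+m}).
\end{equation}
The following computation is the heart of the proof.

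\begin{theorem} \label{table}
$T=[g]$. Hence $T^k=[g^k]$ for all $k\geq 1$.
\end{theorem}

\begin{proof}
The diagonal of $T$ is $g$. For $n>s$ the definition gives
\begin{equation} \label{ratios}
\frac{T(n-1,s)}{T(n,s)}=q^{-n}-q^{-s}, \qquad \frac{T(n,s+1)}{T(n,s)}=uq^s-uq^n.
\end{equation}
The difference of these ratios is $x_n-x_s$, so Theorem \ref{leibniz} applies.
\end{proof}

To pass to infinite series, set
\[ L(P)=(q)_\infty^2\lim_{n\to\infty}q^{-\binom{n+1}{2}}P(n,0) \]
whenever the limit exists.

\begin{cor} \label{limit}
If every $f_m$ is a power series in $q$, then
\[ L([f])=\sum_{m\geq 0}(-1)^mq^{\binom{m}{2}}c_mf_m. \]
Here $c_m=1-q^{2m+1}$ if $u=q$. If $u=1$, then $c_0=1$ and $c_m=1+q^m$ for $m\geq 1$.
\end{cor}

\begin{proof}
Insert (\ref{factor}) in the definition of $[f](n,0)$. With $l$ running over $0\leq l\leq n$, $l\neq m$, one has $\prod_l(1-q^{l-m})=(-1)^mq^{-\binom{m+1}{2}}(q)_m(q)_{n-m}$. Hence
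\begin{equation} \label{finite}
q^{-\binom{n+1}{2}}[f](n,0)=\sum_{m=0}^n\frac{(-1)^mq^{\binom{m}{2}}f_m}{(q)_{n-m}\,(q)_m\prod_l(1-uq^{l+m})}.
\end{equation}
As $n\to\infty$, $(q)_{n-m}$ tends to $(q)_\infty$ and the rest of the denominator tends to $(q)_\infty/c_m$. The limit may be taken termwise because the $m$th term is always divisible by $q^{\binom{m}{2}}$.
\end{proof}

Although the proof does not need it, Theorem \ref{table} has a probabilistic meaning for $0<q<1$. Let $C$ be diagonal with $C(n,n)=\prod_{l=1}^n(x_l-x_0)$. Then $CTC^{-1}$ is the transition matrix of the chain in \cite{F}, and $C(x_0I-J)C^{-1}$ generates the pure death process which jumps from $n$ to $n-1$ at rate $x_n-x_0$. The theorem says that these two processes commute.

\section{The Identities and Bailey Pairs} \label{RR}

The one result we quote is Jacobi's triple product identity (\cite{A2}, Theorem 2.8), in the form
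\[ \sum_{m\in\mathbb{Z}}(-1)^mq^{p\binom{m+1}{2}-im}=\prod_{r\geq 1}(1-q^{pr})(1-q^{pr-i})(1-q^{pr-p+i}) \qquad (0<i<p). \]
Taking $p=2k+1$ shows that Theorem \ref{AG} is equivalent to
\begin{equation} \label{goal}
(q)_\infty S_i=\sum_{m\in\mathbb{Z}}(-1)^mq^{(2k+1)\binom{m+1}{2}-im}.
\end{equation}

\begin{theorem} \label{main}
Theorem \ref{AG} holds for $i=k$ and for $i=1$.
\end{theorem}

\begin{proof}
Take $u=1$ if $i=k$, and $u=q$ if $i=1$. By matrix multiplication,
\begin{equation} \label{paths}
q^{-\binom{n+1}{2}}T^k(n,0)=\sum_{n\geq N_1\geq\cdots\geq N_{k-1}\geq 0}
\frac{u^{N_1+\cdots+N_{k-1}}q^{N_1^2+\cdots+N_{k-1}^2}}{(q)_{n-N_1}(q)_{N_1-N_2}\cdots(q)_{N_{k-1}}}.
\end{equation}
Each term is divisible by $q^{N_1^2}$, so letting $n\to\infty$ termwise gives $L(T^k)=(q)_\infty S_i$. On the other hand $T^k=[g^k]$, so Corollary \ref{limit} gives
\[ (q)_\infty S_i=\sum_{m\geq 0}(-1)^mu^{km}q^{km^2+\binom{m}{2}}c_m. \]
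This is (\ref{goal}), with the terms $m$ and $-m$ combined when $u=1$, and the terms $m$ and $-m-1$ combined when $u=q$.
\end{proof}

The case of Bailey's Lemma discussed in \cite{F} is a by-product. Equation (\ref{finite}) says that $\beta_n=q^{-\binom{n+1}{2}}[f](n,0)$ forms a Bailey pair with a sequence $\alpha_m$, which is $f_m$ times a nonzero factor depending only on $m$. So, up to normalization, a Bailey pair is a sequence together with its divided differences. The unit pair comes from the constant sequence, and the lemma itself is the Leibniz rule $[gf]=T[f]$.

\section{The Remaining Andrews-Gordon Identities} \label{all}

In this section $u=q$. Define matrices and sequences by
\[ A(n,s)=q^{-s}T(n,s), \quad B(n,s)=q^{n+1}T(n,s), \quad a_m=q^{m^2}, \quad b_m=q^{(m+1)^2}. \]
Let $h_j$ be the sequence $(a^j-b^j)/(a-b)$. Thus $h_0=0$, $h_1=1$ and $h_{j+1}=(a+b)h_j-ab\,h_{j-1}$.

\begin{theorem} \label{powers}
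For $j\geq 1$ one has $A^{j-1}=[h_j]-B[h_{j-1}]$.
\end{theorem}

\begin{proof}
The first ratio in (\ref{ratios}) gives $A+B=JT$, and the definitions give $AB=qT^2$. Now $J=[x]$ by Theorem \ref{leibniz}, while $xg=a+b$ and $qg^2=ab$. Hence $A+B=[a+b]$ and $AB=[ab]$. The case $j=1$ is trivial, and multiplying the case $j$ on the left by $A$ gives
\[ A^j=([a+b]-B)[h_j]-[ab][h_{j-1}]=[h_{j+1}]-B[h_j]. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{AG}]
Replacing the first $i-1$ factors of $T^k$ by $A$ removes $q^{N_1+\cdots+N_{i-1}}$ from each term of (\ref{paths}). Therefore $L(A^{i-1}T^{k-i+1})=(q)_\infty S_i$. By Theorem \ref{powers},
\[ A^{i-1}T^{k-i+1}=[h_ig^{k-i+1}]-B[h_{i-1}g^{k-i+1}]. \]
The $(n,0)$ entry of the matrix being subtracted is $q^{n+1}[h_{i-1}g^{k-i+2}](n,0)$, so by Corollary \ref{limit} it contributes nothing to $L$. The $m$th term of $h_i$ is $q^{(i-1)m^2}(1-q^{i(2m+1)})/(1-q^{2m+1})$, so Corollary \ref{limit} gives
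\[ (q)_\infty S_i=\sum_{m\geq 0}(-1)^mq^{(2k+1)\binom{m+1}{2}-im}\,(1-q^{i(2m+1)}). \]
This is (\ref{goal}) with the terms $m$ and $-m-1$ combined.
\end{proof}

\end{document}
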